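\documentclass[11pt]{article}
\usepackage{amsthm,amsmath,amssymb}
\usepackage{fullpage}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newtheorem{definition}{Definition}

\newcommand{\eps}{\varepsilon}
\newcommand{\poly}{\mathrm{poly}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\rk}{\mathsf{rk}}
\newcommand{\NP}{\mathbf{NP}}
\newcommand{\PNP}{\mathbf{P^{NP}}}

\begin{document}
\title{Static Data Structure Lower Bounds Imply Explicit Rigidity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a deterministic polynomial-time reduction that turns lower bounds for static linear data structures into rigid matrices, with no loss in the query time. If an $m\times n$ matrix has no linear data structure with space $(1+\eps)n$ and query time $t$, the reduction outputs a matrix with $m\cdot\poly(n)$ rows and $\lfloor(1+\eps)n\rfloor$ columns whose rank stays above $0.99\eps n$ after any $t$ changes in each row. This holds over every field and for every $t$. The reduction of Dvir, Golovnev and Weinstein (2019) uses an $\NP$ oracle, loses a factor of $\log n$ in $t$, and may output far fewer than $n$ columns. The oracle-free reduction of Natarajan Ramamoorthy and Rashtchian (2020) requires $t>\sqrt n$.

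It follows that, as explicit construction problems, linear data structure lower bounds and \emph{strong} rigidity are equivalent. We also pass from rectangular to square row rigidity at the cost of only a constant factor. Finally, we show that polynomial lower bounds for $O(n)$ queries yield, with an $\NP$ oracle, square matrices that are rigid at nearly linear rank. The main tool is a seeded rank extractor, applied to the input of the hard problem.
\end{abstract}

\section{Introduction}

A static data structure stores a database of $n$ elements in $s$ memory cells, and answers each of $m$ queries by reading $t$ of these cells. Counting shows that for most problems $s$ must be close to $m$ or $t$ must be close to $n$. For explicit problems, the classical technique of cell sampling~\cite{Sie04,Lar12} gives only
\begin{equation}\label{eq:cs}
t\ \geq\ \Omega\!\left(\frac{\log(m/n)}{\log(s/n)}\right),
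\end{equation}
which is logarithmic for linear space and polynomially many queries.

We study the \emph{linear} (or group) model. A problem is a matrix $M\in\F^{m\times n}$, the database is a vector $x\in\F^n$, and the answer to the $i$th query is $(Mx)_i$. The cells hold linear functions of $x$, and every answer is a linear combination of $t$ cells. Dvir, Golovnev and Weinstein~\cite{DGW19} showed that strong lower bounds in this model would produce rigid matrices, though only semi-explicit ones and with a loss in the parameters. We show that neither the loss nor the semi-explicitness is necessary.

\paragraph{Matrix rigidity.}
A matrix is \emph{$(r,t)$-row rigid} if its rank exceeds $r$ no matter how we change up to $t$ entries in each row. \emph{Global} rigidity bounds the total number of changes instead. Valiant~\cite{Val77} proved that $N\times N$ matrices that are $(\omega(N/\log\log N),N^{\delta})$-row rigid have no linear circuits of linear size and logarithmic depth. The classical explicit constructions tolerate $\Omega(\frac Nr\log\frac Nr)$ changes per row at rank $r\geq\log N$~\cite{Fri93,SSS97}. For $m\times n$ matrices at rank $\Omega(n)$ they tolerate $\Omega(\log(m/n))$ changes per row~\cite{APY09}. We discuss more recent bounds in Section~\ref{sec:discussion}.

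The main theorem of~\cite{DGW19} starts from a matrix $M\in\F^{m\times n}$ that has no linear data structure with space $(1+\eps)n$ and query time $t$. Using an $\NP$ oracle, it finds an $m\times n'$ submatrix that is $(\Omega(n'),\Omega(t/\log n))$-row rigid. The width $n'$ is not known in advance, and is only guaranteed to be $\Omega(t/\log n)$.

\subsection{Our results}

Our main result removes the oracle, the logarithmic loss and the collapse in width (see Theorems~\ref{thm:general} and~\ref{thm:linear} for formal statements).

\begin{theorem}[Main Theorem, Informal]\label{thm:main-informal}
Fix $\eps>0$ and any field $\F$, and let $s=\lfloor(1+\eps)n\rfloor$. A deterministic polynomial-time algorithm maps $M\in\F^{m\times n}$ to a matrix $R\in\F^{m'\times s}$, where $m'=m\cdot\poly(n)$, so that the following holds for every $t$. If $M$ has no linear data structure with space $s$ and query time $t$, then $R$ is $(0.99\eps n,\,t)$-row rigid.
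\end{theorem}

The price is a polynomial factor in the number of rows. Over large fields the rank parameter is exactly the redundancy $s-n$. The reduction also works for succinct and for super-linear space. Table~\ref{tab} compares it with earlier reductions.

\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{llllll}
\hline
Reduction & Oracle & Rows & Columns & Rank & Changes per row\\
\hline
\cite{DGW19} & $\NP$ & $m$ & some $n'\geq\Omega(t/\log n)$ & $\Omega(n')$ & $\Omega(t/\log n)$\\
\cite{NR20}, $t\geq2\sqrt n$ & none & $O(mn/t)$ & $t$ & $t/2$ & $t^2/(4n)$\\
Theorem~\ref{thm:main-informal} & none & $m\cdot\poly(n)$ & $\Theta(n)$ & $\Omega(n)$ & $t$\\
\hline
\end{tabular}
\caption{Rigid matrices obtained from a problem that needs query time $t$ in linear space. The second line is stated for $\F_2$ and space $3n/2$.}
\label{tab}
\end{table}

The matrix $R$ is in fact \emph{strongly} rigid, meaning that it remains rigid after any invertible transformation of its columns. Strong rigidity is known to imply data structure lower bounds~\cite{PP06,DGW19}. The two explicit construction problems are therefore \emph{equivalent}, with the same $t$ on both sides (Corollary~\ref{cor:equiv}).

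Our second result concerns square matrices (see Theorem~\ref{thm:linear}).

\begin{theorem}[Square Rigidity, Informal]\label{thm:square-informal}
Suppose in addition that $m=\poly(n)$ and $t=\omega(\log n)$. Then in polynomial time we can construct an $N\times N$ matrix that is $(r,\Omega(tN/r))$-row rigid, where $r=\Theta(n)$ and $N=\poly(n)$.
\end{theorem}

Thus every super-logarithmic lower bound gives an explicit square matrix whose row rigidity exceeds the classical bound. The corresponding theorem of~\cite{DGW19} needs $t\geq\log^{3+\eta}n$ and an $\NP$ oracle. Their proof also gives global rigidity. For that notion we lower the requirement to $t\geq\log^{2+\eta}n$, again with no oracle.

The rank in Theorem~\ref{thm:square-informal} is only a small power of $N$. If the problem has few queries and we allow an oracle, then we can reach nearly linear rank (see Theorem~\ref{thm:rows} and Corollary~\ref{cor:rows}).

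\begin{theorem}[Nearly Linear Rank, Informal]\label{thm:rank-informal}
Let $M$ be a matrix over a finite field, with $n$ columns and $O(n)$ rows, that has no linear data structure with space $(1+\eps)n$ and query time $n^\delta$. In polynomial time with an $\NP$ oracle we can find an $N\times N$ matrix, $N\geq n^{\delta-o(1)}$, that is $\left(\Omega\big(\frac{N\log\log N}{\log N}\big),\,N^{\delta-o(1)}\right)$-row rigid.
\end{theorem}

\paragraph{Related work.}
The closest work after~\cite{DGW19} is that of Natarajan Ramamoorthy and Rashtchian~\cite{NR20}. They show that row rigidity is the same as a lower bound in the weaker \emph{systematic} linear model, and they give the oracle-free reduction in Table~\ref{tab}. To our knowledge, no earlier oracle-free reduction gave super-logarithmic rigidity at linear rank from a lower bound $t\leq\sqrt n$.

The rank extractors that we use are not new. Over large fields they are due to Gabizon and Raz~\cite{GR08}. Over small fields they come from the condenser of Guruswami, Umans and Vadhan~\cite{GUV09}. Cheraghchi~\cite{Che09} made this condenser linear and proved a duality between linear condensers and extractors. See~\cite{FG15,GRSZ26,CDG26} for further constructions. Our contribution is their use in this reduction.

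\subsection{Technical Overview}

Suppose that $M=S+L$, where $S$ has $t$ nonzero entries per row and $L$ has low rank. This almost gives a data structure, except that $Lx$ may be expensive to evaluate. The proof in~\cite{DGW19} deals with $L$ by recursion. Each of its $O(\log n)$ rounds calls the oracle, adds to the query time and shrinks the matrix.

We instead arrange that the low-rank part is \emph{never evaluated}. If a matrix $R$ equals $S+L$, then $Ry=Sy$ for every $y$ in $K=\ker L$. So a non-rigid matrix has a fast data structure on some large subspace $K$ of inputs. It suffices to design $R$ so that any large subspace of its inputs can simulate all inputs of $M$.

A \emph{rank extractor} is a short list of linear maps $\Pi_1,\dots,\Pi_D\colon\F^s\to\F^n$ such that every large subspace of $\F^s$ is mapped \emph{onto} $\F^n$ by some $\Pi_j$. We let $R$ be the vertical stack of $M\Pi_1,\dots,M\Pi_D$. All blocks of $R$ share one kernel $K$, so there is a $j$ with $\Pi_jK=\F^n$. To preprocess $x$, we store a vector $y\in K$ with $\Pi_jy=x$. Then $Mx$ is the $j$th block of $Ry=Sy$, and each of its entries depends on $t$ cells. The index $j$ and the subspace $K$ appear only in the data structure, which may be non-uniform. The construction of $R$ never has to find them.

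It is necessary to go beyond submatrices of $M$. By counting, there are hard matrices with only $O(t\log n)$ nonzero columns, and all their submatrices have rank $O(t\log n)$.

\paragraph{Square matrices (Theorem~\ref{thm:square-informal}).}
We place $k$ copies of $R$ side by side. As noted in~\cite{DGW19}, the copies cannot be analyzed one at a time, since a different row may be heavily changed in each copy. That paper gets around this with locally decodable codes. We keep the plain construction and change the analysis. We assemble a new copy of $R$ by taking each \emph{column} from an independently chosen random copy. The number of changes in a row is then concentrated, and a union bound handles all rows at once.

\paragraph{Nearly linear rank (Theorem~\ref{thm:rank-informal}).}
Here we return to the recursion of~\cite{DGW19}, but we split the rows whenever the number of columns drops. Every subproblem then stays square. The subproblems created by one split share their memory, which keeps the total space small.

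\section{Discussion: Reductions vs.\ Unconditional Bounds}\label{sec:discussion}

Our theorems are implications, and prove no new unconditional lower bound. Their consequences should be measured against the progress on rigidity since~\cite{DGW19}.

Alman and Chen~\cite{AC19}, and then Bhangale, Harsha, Paradise and Tal~\cite{BHPT20}, constructed rigid matrices over $\F_2$ in $\PNP$ for infinitely many $N$. The latter are $\Omega(N^2)$-far from rank $2^{\Omega(\log N/\log\log N)}$. Cutting their rows into short pieces, as in~\cite{NR20}, already gives narrow $\PNP$ matrices of the kind that~\cite{DGW19} derives from a polylogarithmic $t$. This is one reason to insist on polynomial time and on $\Theta(n)$ columns.

For explicit matrices, Alman~\cite{Alm26} recently proved rigidity $\Omega(N^2)$ at rank $\Omega(\log^2N)$ over $\F_3$. Tomar~\cite{Tom26}, assuming a theorem from an OpenAI preprint, derives global rigidity $(N^2/r)\cdot2^{\Omega(\sqrt{\log r})}$ for ranks up to $\Omega(N)$, and credits the linear-rank case over $\F_2$ to earlier notes. We have not verified these last bounds and do not use them. If they hold, they supply the rigidity that would follow from polylogarithmic $t$. Theorems~\ref{thm:main-informal} and~\ref{thm:square-informal} then go beyond them as soon as $t=2^{\omega(\sqrt{\log n})}$, and in particular for every polynomial $t$.

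We leave three questions open. We do not reach Valiant's parameters: Theorem~\ref{thm:rank-informal} misses the required rank by a factor of about $\log N/(\log\log N)^2$, and it uses an oracle. Our reduction from worst-case hardness to global rigidity still loses a factor of $\log^{1+\eta}m$. We also do not know whether ordinary, rather than strong, rigidity implies data structure lower bounds.

\section{Organization}

Section~\ref{sec:prelim} contains the definitions and states the extractors that we need. Section~\ref{sec:blocks} proves the three reductions. Section~\ref{sec:apps} derives Theorems~\ref{thm:main-informal}--\ref{thm:rank-informal} and the equivalence with strong rigidity. Appendix~\ref{app} constructs the extractors.

\section{Setup and Preliminaries}\label{sec:prelim}

Logarithms are binary unless a base is shown. Running times count operations in $\F$, and we assume that distinct elements of $\F$ can be listed. Over finite fields and over $\mathbb{Q}$ the bit complexity is polynomial as well. A family of matrices with $n$ columns is \emph{explicit} if its members can be written down in time $\poly(n)$.

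\subsection{Linear Data Structures}

A matrix is \emph{$t$-sparse} if each of its rows has at most $t$ nonzero entries.

\begin{definition}[Linear data structure]
An \emph{$(s,t)$ linear data structure} for $M\in\F^{m\times n}$ is a factorization $M=QP$ in which $Q$ is $t$-sparse and has at most $s$ columns.
\end{definition}

The memory holds $Px$, and the $i$th row of $Q$ describes how to answer the $i$th query.

\subsection{Rigidity}

\begin{definition}[Rigidity]
A matrix $R$ is \emph{$(r,t)$-row rigid} if it cannot be written as $S+L$ with $\rk(L)\leq r$ and $S$ $t$-sparse. It is \emph{$(r,\Delta)$-globally rigid} if it cannot be written as $S+L$ with $\rk(L)\leq r$ and at most $\Delta$ nonzero entries in $S$. It is \emph{strongly} rigid, in either sense, if $RT$ is rigid in that sense for every invertible matrix $T$.
\end{definition}

The parameters need not be integers. In~\cite{DGW19} the condition on $L$ is $\rk(L)<r$, so our rank parameter differs from theirs by one. Adding rows to a matrix preserves all of these properties.

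\subsection{Rank Extractors}

\begin{definition}[Rank extractor]
A list $\Pi=(\Pi_1,\dots,\Pi_D)$ of matrices in $\F^{n\times s}$ is an \emph{$(s,n,r)$-rank extractor} of size $D$ if for every subspace $K\subseteq\F^s$ of codimension at most $r$, at least half of the indices $j$ satisfy $\Pi_jK=\F^n$.
\end{definition}

Clearly $r\leq s-n$. The next lemma says that this bound can be met over large fields, and nearly met over all fields. It follows from~\cite{GR08,GUV09,Che09}, and we give a full proof in Appendix~\ref{app}.

\begin{lemma}\label{lem:ext}
For every $0<\alpha<1$ there is a constant $c$ with the following property. Let $s\geq n\geq2$ and $\mu=\min\{n,s-n\}$. An $(s,n,r)$-rank extractor of size at most $s^c$ can be constructed deterministically in time $s^{O(c)}$ in each of the following cases:
\begin{enumerate}
\item[(a)] $|\F|\geq2n^2s$ and $r=s-n$;
\item[(b)] $\F$ is arbitrary, $\mu\geq c\log s$ and $r=s-n-\alpha\mu$.
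\end{enumerate}
\end{lemma}

\section{Main Building Blocks}\label{sec:blocks}

\subsection{From Hard Problems to Rigid Matrices}

For $M\in\F^{m\times n}$ and a list $\Pi$ of $D$ matrices in $\F^{n\times s}$, define
\[
M\circ\Pi=\begin{bmatrix}M\Pi_1\\ \vdots\\ M\Pi_D\end{bmatrix}\in\F^{mD\times s}.
\]
For any matrix $A$ of this shape, $A_j$ denotes its $j$th block of $m$ rows.

\begin{lemma}\label{lem:key}
Let $\Pi$ be an $(s,n,r)$-rank extractor. Suppose that $(M\circ\Pi)T=S+L$, where $T$ is invertible and $\rk(L)\leq r$. Then for at least half of the indices $j$ there is a matrix $P\in\F^{s\times n}$ such that $M=S_jP$.
\end{lemma}

\begin{proof}
The subspace $K=T(\ker L)$ has codimension at most $r$ in $\F^s$. Hence at least half of the indices $j$ satisfy $\Pi_jK=\F^n$. Fix such a $j$. For each unit vector $e_i\in\F^n$, choose $p_i\in\ker L$ with $\Pi_jTp_i=e_i$. Let $P$ be the matrix with columns $p_1,\dots,p_n$. Then $\Pi_jTP=I_n$ and $LP=0$, so
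\[
M=M\Pi_jTP=(S_j+L_j)P=S_jP.\qedhere
\]
\end{proof}

\begin{theorem}\label{thm:transfer}
Let $\Pi$ be an $(s,n,r)$-rank extractor of size $D$, let $M\in\F^{m\times n}$, and let $t>0$.
\begin{enumerate}
\item If $M$ has no $(s,t)$ linear data structure, then $M\circ\Pi$ is $(r,t)$-strongly row rigid.
\item Let $0<\gamma<1$. If no matrix formed by at least $(1-\gamma)m$ of the rows of $M$ has an $(s,t)$ linear data structure, then $M\circ\Pi$ is $(r,\gamma tmD/2)$-strongly globally rigid.
\end{enumerate}
\end{theorem}

\begin{proof}
Suppose that $(M\circ\Pi)T=S+L$ with $T$ invertible and $\rk(L)\leq r$.
\begin{enumerate}
\item If $S$ is $t$-sparse, then the factorization $M=S_jP$ from Lemma~\ref{lem:key} is an $(s,t)$ linear data structure for $M$, a contradiction.
\item Suppose that $S$ has at most $\gamma tmD/2$ nonzero entries. Lemma~\ref{lem:key} applies to at least $D/2$ indices, and for one of them $S_j$ has at most $\gamma tm$ nonzero entries. At most $\gamma m$ rows of this $S_j$ have more than $t$ nonzero entries. Deleting these rows from $M=S_jP$ gives an $(s,t)$ linear data structure for the remaining rows of $M$, a contradiction.\qedhere
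\end{enumerate}
\end{proof}

\subsection{From Rectangular to Square Row Rigidity}

Next we show that repeating the columns $k$ times multiplies row rigidity by $\Omega(k)$. The proof is by randomized rounding.

\begin{theorem}\label{thm:wide}
Let $t$ and $k$ be positive integers, and let $R\in\F^{m\times s}$ be $(r,t)$-row rigid. Then the matrix $[R\,|\cdots|\,R]\in\F^{m\times ks}$ is $\left(r-\lfloor m2^{-t}\rfloor,\ kt/6\right)$-row rigid.
\end{theorem}

\begin{proof}
Suppose that $[R\,|\cdots|\,R]=S+L$, where $S$ is $(kt/6)$-sparse and $\rk(L)\leq r-\lfloor m2^{-t}\rfloor$. For each of the $s$ columns of $R$, choose one of its $k$ copies uniformly and independently. Restricting to the chosen columns gives $R=S'+L'$ with $\rk(L')\leq\rk(L)$.

Fix a row, and let $Z$ be the number of nonzero entries of $S'$ in it. Then $Z$ is a sum of $s$ independent indicator variables. Each column of $S$ is chosen with probability $1/k$, so $\mathbb{E}Z\leq t/6$. A union bound over the sets of $t$ indicators gives
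\[
\Pr[Z\geq t]\ \leq\ \frac{(\mathbb{E}Z)^t}{t!}\ \leq\ \left(\frac e6\right)^t\ <\ 2^{-t}.
\]
So for some choice of copies, at most $\lfloor m2^{-t}\rfloor$ rows of $S'$ have $t$ or more nonzero entries. Move these rows from $S'$ to $L'$. This writes $R$ as a $t$-sparse matrix plus a matrix of rank at most $r$, a contradiction.
\end{proof}

\subsection{Rigid Square Submatrices}

The identity~\eqref{eq:step} below is the column-reduction step of~\cite{DGW19}. The new ingredient is the splitting of the rows.

\begin{theorem}\label{thm:rows}
Let $M\in\F^{m\times n}$ with $m\geq n$. Let $b\geq2$ be a power of two, let $d\geq b$ be an integer, and put $h=\log_b(2n)$. Suppose that $M$ has no $\left(n+3mh/b,\ (2h+1)d\right)$ linear data structure. Then, after padding with zero rows and columns, $M$ contains an $(N/b,d)$-row rigid $N\times N$ submatrix for some $d<N<2n$. If $\F$ is finite, this submatrix can be found in time $\poly(m,\log|\F|)$ with an $\NP$ oracle.
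\end{theorem}

\begin{proof}
Let $N_0<2n$ be the least power of two that is at least $n$, and put $N_i=N_0/b^i$. Pad $M$ with zeros to $N_0$ columns and $m_0<3m$ rows, where $N_0$ divides $m_0$. We attempt to build a data structure for $M$, and the attempt can fail only by meeting a rigid submatrix.

A \emph{task} at level $i$ consists of a set $I$ of $N_i$ rows, a set $J$ of $N_i$ columns, and a vector $z\in\F^J$ that depends linearly on $x$ and is already in memory. Its goal is to provide access to the entries of $M_{I,J}z$. The row sets of the tasks at each level will partition the $m_0$ rows. At level $0$ we store $x$, split the rows into sets of size $N_0$, and let $z$ be $x$ padded with zeros. The zeros need no storage.

If $N_i\leq d$, the task is solved by reading $z$, which takes at most $d$ probes. Otherwise $N_i>d\geq b$, so $b$ divides $N_i$. If $M_{I,J}$ is $(N_i/b,d)$-row rigid, we output it and stop. If it is not, write $M_{I,J}=S+L$ with $S$ $d$-sparse and $\rk(L)\leq N_i/b$. Choose a set $J'\subseteq J$ of $N_i/b$ columns of $L$ that span its column space. Then $L=L_{J'}C$ for some matrix $C$, where the subscript denotes restriction to these columns. Store $z'=Cz$. Since $L_{J'}=M_{I,J'}-S_{J'}$,
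\begin{equation}\label{eq:step}
M_{I,J}\,z\ =\ Sz-S_{J'}z'+M_{I,J'}\,z'.
\end{equation}
An entry of each of the first two terms costs at most $d$ probes. For the third term, split $I$ into $b$ equal parts $I'$ and create the tasks $(I',J',z')$ at level $i+1$. All of them use the same stored vector $z'$.

Suppose that we never stop. A level $i$ at which tasks are split satisfies $b^{i+1}<N_0<2n$, so there are fewer than $h$ such levels. Each of them has $m_0/N_i$ tasks, and each task stores $N_i/b$ cells. The total space is thus at most $n+hm_0/b\leq n+3mh/b$. A query belongs to one task per level, so it makes at most $2dh+d$ probes. This contradicts the hypothesis.

Over a finite field, non-rigidity is an $\NP$ property with witness $S$, and the oracle finds a witness by prefix search. The remaining steps are linear algebra, and there are $\poly(m)$ tasks.
\end{proof}

\section{Data Structures and Rigidity}\label{sec:apps}

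We first state the reduction for an arbitrary space bound.

\begin{theorem}\label{thm:general}
Let $\alpha,c,n,s,r$ be as in either case of Lemma~\ref{lem:ext}. Given $M\in\F^{m\times n}$ and $s$, one can deterministically compute in time $m\cdot s^{O(c)}$ a matrix $R\in\F^{m'\times s}$, with $m'\leq ms^c$, such that for every $t>0$,
\[
M\text{ has no $(s,t)$ linear data structure}\quad\Longrightarrow\quad R\text{ is $(r,t)$-strongly row rigid}.
\]
Each row of $R$ is computed from a single row of $M$ in time $s^{O(c)}$.
\end{theorem}

\begin{proof}
Take $R=M\circ\Pi$ for the extractor $\Pi$ of Lemma~\ref{lem:ext}, and apply the first item of Theorem~\ref{thm:transfer}.
\end{proof}

By the last sentence of the theorem, the entries of $R$ remain efficiently computable even when $m$ is super-polynomial in $n$.

\subsection{Linear Space}

For global rigidity we follow~\cite{DGW19} and use a locally decodable code. We need the following property of Reed--Muller based codes.

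\begin{lemma}[{\cite{Dvi11,GKST02}; see \cite[Section~5.2]{DGW19}}]\label{lem:ldc}
Fix a finite field $\F$ and $\eta>0$. There is a constant $\gamma>0$ and a $\poly(m)$-time constructible matrix $E\in\F^{m_1\times m}$ with the following property. Every unit vector of $\F^m$ is a linear combination of $q=O(\log^{1+\eta}m)$ rows taken from any given set of at least $(1-\gamma)m_1$ rows of $E$.
\end{lemma}

\begin{theorem}\label{thm:linear}
Fix $\eps>0$, let $n$ be sufficiently large, and put $s=\lfloor(1+\eps)n\rfloor$ and $r=0.99\eps n$. Suppose that $M\in\F^{m\times n}$ has no $(s,t)$ linear data structure, where $t$ is a positive integer. Each of the following matrices can be computed from $M$ deterministically, in polynomial time and without knowing $t$.
\begin{enumerate}
\item (Rectangular Rigidity) An $(r,t)$-strongly row rigid matrix in $\F^{m'\times s}$, where $m'=m\cdot\poly(n)$.
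\item (Square Row Rigidity) If $t>\log m'$, an $N\times N$ matrix that is $\left(r,\frac{tN}{6s}\right)$-row rigid. Here $N$ is any multiple of $s$ with $N\geq m'$, and the running time is $\poly(N)$.
\item (Square Global Rigidity) If $\F$ is a fixed finite field and $\eta>0$ is a constant, an $N\times N$ matrix that is $\left(r,\Omega\big(\frac{tN^2}{s\log^{1+\eta}m}\big)\right)$-globally rigid, where $N=\poly(m)$.
\end{enumerate}
\end{theorem}

\begin{proof}
Note that $m>s$, since otherwise we could store all the answers. Apply Lemma~\ref{lem:ext}(b) with $\alpha=0.005$. For large $n$ we have $\mu\geq c\log s$ and
\[
s-n-\alpha\mu\ \geq\ (1-\alpha)(\eps n-1)\ \geq\ r.
\]
So we obtain an $(s,n,r)$-rank extractor $\Pi$ of size $D=\poly(n)$.
\begin{enumerate}
\item By Theorem~\ref{thm:transfer}, $R=M\circ\Pi$ is as required, with $m'=mD$.

\item We have $\lfloor m'2^{-t}\rfloor=0$. Apply Theorem~\ref{thm:wide} to $R$ with $k=N/s$, and append $N-m'$ zero rows.

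\item Take $E$ from Lemma~\ref{lem:ldc}. Suppose that some $(1-\gamma)m_1$ or more rows of $EM$ have an $(s,t/q)$ linear data structure. Every row of $M$ is a combination of $q$ of these rows, so $M$ has an $(s,t)$ linear data structure, a contradiction. By the second item of Theorem~\ref{thm:transfer}, the matrix $R'=(EM)\circ\Pi$ is therefore $(r,\Delta)$-globally rigid, where $R'$ has $m_2=m_1D$ rows and $\Delta=\gamma tm_2/(2q)$.

Let $N=m_2s$, and tile an $N\times N$ matrix with $sm_2$ disjoint copies of $R'$. To bring its rank down to $r$, one must make more than $\Delta$ changes in every copy. The total is more than $sm_2\Delta=\gamma tN^2/(2qs)$.\qedhere
\end{enumerate}
\end{proof}

The first two items prove Theorems~\ref{thm:main-informal} and~\ref{thm:square-informal}. If the lower bound for $M$ holds even against data structures that answer all but a small constant fraction of the queries, then the code is not needed, and the third item holds without the logarithmic factor.

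We now turn to the converse, which is essentially contained in~\cite{PP06,DGW19}.

\begin{proposition}\label{prop:converse}
Let $r$ be an integer. If $R\in\F^{m\times n}$ is $(r,t)$-strongly row rigid, then $\left[\begin{smallmatrix}R\\ I_n\end{smallmatrix}\right]$ has no $(n+r,t)$ linear data structure.
\end{proposition}

\begin{proof}
Suppose that $QP$ is such a data structure. Then $P$ has rank $n$. After permuting the cells, its first $n$ rows form an invertible matrix $P_1$, and its remaining rows, of which there are at most $r$, form a matrix $P_2$. Split the first $m$ rows of $Q$ accordingly as $[Q_1\,|\,Q_2]$. Then $RP_1^{-1}=Q_1+Q_2P_2P_1^{-1}$ is a $t$-sparse matrix plus a matrix of rank at most $r$, a contradiction.
\end{proof}

Together with the first item of Theorem~\ref{thm:linear}, this gives the equivalence.

\begin{corollary}\label{cor:equiv}
Over any field and for any $t=t(n)\geq1$, each of the following objects can be converted into the other in polynomial time, with the number of columns $n'$ changing by at most a constant factor:
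\begin{enumerate}
\item an explicit family of matrices with $n'=\Theta(n)$ columns that have no $((1+\Omega(1))n',t)$ linear data structures;
\item an explicit family of $(\Omega(n'),t)$-strongly row rigid matrices with $n'=\Theta(n)$ columns.
\end{enumerate}
\end{corollary}

\subsection{Super-linear and Succinct Space}

In the other space regimes, Theorem~\ref{thm:general} reads as follows.

\begin{corollary}
Fix $0<\alpha<1$ and any field, and let $c$ be the constant of Lemma~\ref{lem:ext}. Suppose that an explicit matrix with $n$ columns has no $(s,t)$ linear data structure. Then there is an explicit matrix with $s$ columns that is
\begin{itemize}
\item $(s-(1+\alpha)n,\,t)$-strongly row rigid, if $2n\leq s\leq\poly(n)$ and $n$ is large;
\item $((1-\alpha)\rho,\,t)$-strongly row rigid, if $s=n+\rho$ with $c\log s\leq\rho\leq n$.
\end{itemize}
If $|\F|\geq2n^2s$, the rank parameter is $s-n$ in both cases.
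\end{corollary}

So a lower bound against large space gives rigidity at almost full rank. For succinct space, the corresponding result of~\cite{DGW19} uses an $\NP$ oracle and does not preserve the number of columns.

\subsection{Linearly Many Queries}

The following corollary proves Theorem~\ref{thm:rank-informal}.

\begin{corollary}\label{cor:rows}
Fix $\eps,\delta>0$ and a finite field $\F$. Suppose that $M\in\F^{m\times n}$, with $m=O(n)$ and $n$ large, has no $((1+\eps)n,n^\delta)$ linear data structure. In polynomial time with an $\NP$ oracle, one can find an $N\times N$ matrix, $n^{\delta-o(1)}\leq N<2n$, that is $\left(\Omega\big(\frac{N\log\log N}{\log N}\big),\,N^{\delta-o(1)}\right)$-row rigid.
\end{corollary}

\begin{proof}
As before, $m>n$. Let $b$ be the least power of two that exceeds $C\log n/\log\log n$, for a constant $C\geq1$. Then $h=\log_b(2n)=O(\log n/\log\log n)$, where the hidden constant does not depend on $C$. For large enough $C$ we therefore have $3mh/b\leq\eps n$. Put $d=\lfloor n^\delta/(2h+1)\rfloor=n^{\delta-o(1)}\geq b$. Theorem~\ref{thm:rows} gives an $(N/b,d)$-row rigid $N\times N$ matrix with $d<N<2n$. Finally, $\log N=\Theta(\log n)$ and $d\geq N^{\delta-o(1)}$.
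\end{proof}

\appendix
\section{Proofs of Some Known Results}\label{app}

This appendix proves Lemma~\ref{lem:ext}. The arguments are those of~\cite{GR08,GUV09,Che09}, adapted to our parameters. We identify $\F^N$ with the polynomials over $\F$ of degree less than $N$.

\begin{proof}[Proof of Lemma~\ref{lem:ext}(a)]
For $z\in\F$, let $\Pi_zf=(f(z),f(z^2),\dots,f(z^n))$. Take these maps for $2n^2s$ distinct values of $z$.

A subspace $K$ of codimension at most $s-n$ contains nonzero polynomials $f_1,\dots,f_n$ of degrees $d_1<\dots<d_n<s$. Consider the polynomial $\det\big(f_j(Z^i)\big)_{i,j\in[n]}$. The term of a permutation $\sigma$ has degree $\sum_i i\,d_{\sigma(i)}$. By the rearrangement inequality, the identity is the unique permutation that maximizes this sum. So the determinant is a nonzero polynomial, and its degree is less than $n^2s$. Whenever $z$ is not a root, $\Pi_zK=\F^n$.
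\end{proof}

For small fields we start with a lossless condenser.

\begin{lemma}[\cite{GUV09,Che09}]\label{lem:cond}
Let $0<\beta\leq1$, $s\geq2$, $1\leq k\leq N\leq s$ and $q<2s^3$, and put $\lambda=(36/\beta)\log s$. In time $s^{O(1/\beta)}$ one can construct a list of $\F_q$-linear maps $\Gamma_y\colon\F_q^N\to\F_q^\ell$, where $k<\ell\leq(1+\beta)k+\lambda$, with the following property. For every subspace $W$ of dimension at most $k$, at least three quarters of the maps are injective on $W$.
\end{lemma}

\begin{proof}
Let $b$ be the least integer with $q^b\geq8s^2$. Then $q^b<16s^5$ and $b\leq9\log s$. Put
\[
a=\lceil b/\beta\rceil,\qquad h=q^a,\qquad Q=q^{a+b},\qquad u=\lceil k/a\rceil,\qquad \ell=u(a+b).
\]
Then $Q=s^{O(1/\beta)}$ and $k<\ell\leq(1+\beta)(k+a)\leq(1+\beta)k+\lambda$.

Let $E\in\F_Q[Y]$ be irreducible of degree $N$. The field $\F_Q$ and the polynomial $E$ can be found deterministically in time polynomial in $N$, $\log Q$ and the characteristic~\cite{Sho90}. For $f\in\F_q[Y]$ of degree less than $N$, let $f_i=f^{h^i}\bmod E$. For $y\in\F_Q$, define
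\[
\Gamma_yf=(f_0(y),\dots,f_{u-1}(y))\in\F_Q^u\cong\F_q^\ell.
\]
These maps are $\F_q$-linear because $h$ is a power of $q$.

Fix $W$, and put $w=|W|\leq h^u$ and $A=Nhu$. Call $y$ \emph{bad} if $\Gamma_y$ is not injective on $W$, in which case $|\Gamma_yW|\leq w/2$. Since $2A\leq2s^2h\leq Q/4$, it suffices to show that there are fewer than $2A-1$ bad elements.

Suppose that $B$ is a set of $2A-1$ bad elements. The set $\{(y,\Gamma_yf):y\in B,\ f\in W\}$ has fewer than $Aw$ points. Hence some nonzero polynomial over $\F_Q$ of the form
\[
G(Y,Z_0,\dots,Z_{u-1})=\sum_{j=0}^{w-1}g_j(Y)\prod_{i=0}^{u-1}Z_i^{j_i},\qquad \deg g_j<A,
\]
vanishes on it, where $j_0,\dots,j_{u-1}$ are the base-$h$ digits of $j$. For $f\in W$, the polynomial $G(Y,f_0(Y),\dots,f_{u-1}(Y))$ has degree at most $A-1+(N-1)(h-1)u<2A-1$. It vanishes on $B$, so it is identically zero.

This identity survives if we divide all the $g_j$ by a common power of $E$. We may thus assume that some $g_j$ is not divisible by $E$. Reducing the identity modulo $E$ gives $\sum_{j<w}g_jf^j=0$ in the field $\F_Q[Y]/(E)$, for every $f\in W$. So a nonzero polynomial of degree less than $w$ has $w$ distinct roots in this field, a contradiction.
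\end{proof}

\begin{lemma}[Duality, cf.~\cite{Che09}]\label{lem:dual}
In the setting of Lemma~\ref{lem:cond}, suppose that $(1+\beta)k+\lambda\leq N-n$. In time $s^{O(1/\beta)}$ one can construct a list of matrices in $\F_q^{n\times N}$ such that every subspace $K\subseteq\F_q^N$ of codimension at most $k$ is mapped onto $\F_q^n$ by at least three quarters of them.
\end{lemma}

\begin{proof}
The kernel of $\Gamma_y$ has dimension at least $N-\ell\geq n$. Let the rows of $\Pi_y$ be $n$ linearly independent vectors of this kernel. If $\Pi_yK\neq\F_q^n$, then some nonzero combination of these rows lies in $K^\perp$, so $\Gamma_y$ is not injective on $K^\perp$. Since $\dim K^\perp\leq k$, this happens for at most a quarter of the values of $y$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:ext}(b)]
By part (a) we may assume that $\F=\F_q$ with $q<2s^3$. Decreasing $\alpha$ only strengthens the conclusion, so we may also assume that $\alpha\leq1/2$. Put $\beta=\alpha/4$, and take $c$ so large that $\mu\geq c\log s$ implies $\mu\geq8$ and $\lambda\leq\alpha\mu/8$. All lists below have size $s^{O(1/\alpha)}$, which is at most $s^c$ for large $c$.

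Suppose first that $\mu=s-n$. Let $k=\lfloor(1-\alpha)\mu\rfloor=\lfloor r\rfloor$. Then $(1+\beta)k+\lambda\leq(1-\alpha+\beta)\mu+\lambda\leq s-n$, and Lemma~\ref{lem:dual} with $N=s$ gives the extractor.

Suppose now that $\mu=n<s-n$. A subspace of codimension at most $r=s-(1+\alpha)n$ contains a subspace $K$ of dimension exactly $k_0=\lceil(1+\alpha)n\rceil\leq2n$. Lemma~\ref{lem:cond} gives maps $\Gamma_y\colon\F^s\to\F^\ell$ with
\[
k_0<\ell\leq(1+\beta)k_0+\lambda\leq\tfrac98\left(\tfrac32n+1\right)+\tfrac n{16}\leq2n<s.
\]
For at least three quarters of the values of $y$, the image $\Gamma_yK$ has codimension $k=\ell-k_0$ in $\F^\ell$. We have $1\leq k\leq\beta k_0+\lambda\leq\alpha n/2+\lambda$, and so $\beta k+\lambda\leq\alpha n\leq k_0-n$. Adding $k$ to both sides gives $(1+\beta)k+\lambda\leq\ell-n$. Lemma~\ref{lem:dual} with $N=\ell$ therefore gives maps $\Pi_{y'}\colon\F^\ell\to\F^n$, at least three quarters of which send any such image onto $\F^n$. Thus at least $9/16\geq1/2$ of the products $\Pi_{y'}\Gamma_y$ map $K$ onto $\F^n$, and the list of all these products is the required extractor.
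\end{proof}

\end{document}
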